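\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\cL{{\mathcal L}}
\def\be{{\mathbf e}}
\def\bv{{\mathbf v}}

\begin{document}

\title[Carmichael Numbers $2^np^m+1$]{On Carmichael Numbers of the Form $2^np^m+1$ with an Arbitrary Exponent $m$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every fixed $m\ge 1$ there are only finitely many Carmichael numbers $2^np^m+1$ with $p$ prime. This was known for odd $m$, by a theorem of F.~Luca (2026) and work on $m=1,3$, and for $m=2$. We also prove that $p\le mn$ and $p=O(m^2\log 2m)$ whenever $m$ and $n$ are not both divisible by $4$.
\end{abstract}

\maketitle

\section{Introduction}

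\subsection{Background and motivation}

A composite integer $N$ is a {\it Carmichael number\/} if $c^N\equiv c\pmod N$ for all integers $c$. By Korselt's criterion, this happens exactly when $N$ is squarefree and
\begin{equation}
\label{eq:Korselt}
q-1\mid N-1\qquad\text{for every prime } q\mid N.
\end{equation}
Alford, Granville and Pomerance~\cite{AGP} have shown that there are infinitely many such numbers.

Since~\eqref{eq:Korselt} is easiest to satisfy when $N-1$ has many prime factors, it is natural to ask how few it can have. Every Carmichael number is odd, and $N-1$ is never a power of $2$, see Wright~\cite{Wr}. So the first case to consider is
\begin{equation}
\label{eq:N}
N=2^np^m+1,\qquad p \text{ an odd prime},\quad m,n\ge 1.
\end{equation}
It does occur:
$$
1729=2^63^3+1=7\cdot 13\cdot 19,\qquad 46657=2^63^6+1=13\cdot 37\cdot 97.
$$

Cilleruelo, Luca and Pizarro-Madariaga~\cite{CLP} have proved that for a fixed odd $k$ the sequence $2^nk+1$ contains only finitely many Carmichael numbers, and by~\cite{BFLPS} it contains none for almost all $k$. These results say nothing about finiteness when $k=p^m$ varies with $p$.

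\begin{question}
\label{quest:main}
Is it true that for every fixed $m\ge 1$ there are only finitely many Carmichael numbers of the form~\eqref{eq:N}?
\end{question}

There are no such numbers for $m=1$, by Alahmadi and Luca~\cite{AlLu}, or for $m=2$, by Luca and Randrianantenaina~\cite{LuRa}. Randrianantenaina and Uncu~\cite{RaUn} have shown that $1729$ is the only one with $m=3$. Luca~\cite{Lu} has answered Question~\ref{quest:main} for all odd $m\ge 5$, see also~\cite{Ti}. As far as we know, it has remained open for every even $m\ge 4$.

Here we answer Question~\ref{quest:main} for all $m$, see Theorem~\ref{thm:finite}. To each prime $q\mid N$ we attach the lattice of multiplicative relations between $2$ and $p$ modulo $q$. Different primes have different lattices, and yet there are very few lattices to choose from. If $p>mn$ and $\gcd(m,n)\le 2$, then these lattices are nested, or nearly so, and the one of largest index contradicts~\eqref{eq:Korselt}. This gives a bound on $p$ which is uniform in $m$. In the remaining case we use the lattices to show that $N$ has no Fermat prime factors, after which the factorisation of $N$ yields too good an approximation to a root of $2$.

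Two of our ingredients come from earlier work. The treatment of the primes $q$ for which $q-1$ and $N-1$ are multiplicatively dependent, and the idea of bounding the other primes by the box principle, are taken from~\cite{CLP}. The observation that for large $p$ the relevant multiplicative orders are powers of $2$, and its use to show that the exponents of $2$ in the numbers $q-1$ are divisible by a large power of $2$, go back to~\cite{AlLu,Lu}.

\subsection{New results}

We write $U\ll V$ or $U=O(V)$ if $|U|\le cV$ for a constant $c>0$. Such constants are absolute and effectively computable, except in Section~\ref{sec:finite}, where they may depend on $m$.

We begin with the uniform bound.

\begin{theorem}
\label{thm:bound}
Let $N$ be a Carmichael number of the form~\eqref{eq:N} with $4\nmid\gcd(m,n)$. Then
$$
p\le mn.
$$
Furthermore,
$$
p\ll m^2\log 2m\qquad\text{and}\qquad \log N\ll m^3(\log 2m)^3.
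$$
\end{theorem}

Thus, if $4\nmid m$, then all Carmichael numbers~\eqref{eq:N} can be found by testing $m^{O(1)}$ pairs $(n,p)$. We are not aware of an earlier polynomial bound on $p$, even for odd $m$.

Our second result has no restriction on the exponents and answers Question~\ref{quest:main}.

\begin{theorem}
\label{thm:finite}
For every $K\ge 1$ there are only finitely many Carmichael numbers of the form~\eqref{eq:N} with $\min\{m,n\}\le K$.
\end{theorem}

When $m$ is fixed and $4\mid\gcd(m,n)$, the proof relies on Ridout's theorem and is not effective. Our results do not decide whether the set of all Carmichael numbers~\eqref{eq:N} is finite, even for $p=3$.

\section{Preliminaries}

\subsection{Lattices of multiplicative relations}

From now on, $N$ is a Carmichael number of the form~\eqref{eq:N}, and the letters $q$ and $r$ denote its prime divisors. We put
$$
\ell=\log_2 p,\qquad g=\gcd(m,n),\qquad u=2^{n/g}p^{m/g},
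$$
where $\log_2$ is the binary logarithm. Then $N=u^g+1$. The vector $\be_1=(n/g,m/g)$ is primitive, and we complete it to a basis $\be_1,\be_2$ of $\Z^2$.

By~\eqref{eq:Korselt}, every prime $q\mid N$ has the form
$$
q=2^{a_q}p^{b_q}+1,\qquad 1\le a_q\le n,\quad 0\le b_q\le m.
$$
Since $N/q>1$, we also see from~\eqref{eq:Korselt} that
\begin{equation}
\label{eq:cofactor}
N/q\equiv 1\pmod{q-1}\qquad\text{and}\qquad N/q\ge q.
\end{equation}
In particular, $N$ has at least three prime divisors. We set
$$
\bv_q=(a_q,b_q)\qquad\text{and}\qquad \Delta(q)=a_qm-b_qn.
$$
Both $a_qm$ and $b_qn$ lie in $[0,mn]$, so
\begin{equation}
\label{eq:Delta}
|\Delta(q)|\le mn.
\end{equation}

Now consider the lattice
$$
\cL(q)=\{(x,y)\in\Z^2~:~2^xp^y\equiv\pm 1\pmod q\}
$$
and denote its index in $\Z^2$ by $t(q)$. It contains $\bv_q$ and $(n,m)=g\be_1$.

\begin{lemma}
\label{lem:index}
The group $\Z^2/\cL(q)$ is cyclic. Its order $t(q)$ has no prime divisors other than $2$ and $p$, divides $\Delta(q)$, and satisfies
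$$
t(q)\ge\frac{(\log_2(q-1))^2}{8\ell}.
$$
\end{lemma}

\begin{proof}
The group $\Z^2/\cL(q)$ embeds in $\F_q^*/\{\pm1\}$, which is cyclic of order $2^{a_q-1}p^{b_q}$. The determinant of any two vectors of $\cL(q)$ is a multiple of $t(q)$, and so $t(q)\mid\Delta(q)$.

Let $L=\log_2(q-1)$. The lower bound is trivial for $q=3$, so we assume that $L\ge2$. The integers $2^xp^y$ with
$$
x,y\ge0,\qquad x+y\ell\le L-1
$$
are distinct and do not exceed $(q-1)/2$. Hence they have distinct images in $\F_q^*/\{\pm1\}$. The unit squares with lower left corners at these integer points $(x,y)$ cover the triangle defined by the same inequalities. Therefore
$$
t(q)\ge \frac{(L-1)^2}{2\ell}\ge \frac{L^2}{8\ell},
$$
as required.
\end{proof}

\begin{lemma}
\label{lem:distinct}
Let $q\ne r$ be prime divisors of $N$. If $\bv_q\in\cL(r)$, then $r\mid q-2$. In particular, $\cL(q)\ne\cL(r)$.
\end{lemma}

\begin{proof}
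If $\bv_q\in\cL(r)$, then $q-1\equiv\pm1\pmod r$. The minus sign would give $r\mid q$, so $r\mid q-2$. If the two lattices were equal, we would obtain both $r<q$ and $q<r$.
\end{proof}

\begin{lemma}
\label{lem:count}
For every $t\ge 1$ there are at most $3g$ primes $q\mid N$ with $t(q)=t$.
\end{lemma}

\begin{proof}
For such a prime, $\cL(q)$ is the kernel of exactly $\varphi(t)$ surjective homomorphisms $\Z^2\to\Z/t\Z$, where $\varphi$ is the Euler function. They all vanish at $g\be_1$. There are at most $gt$ homomorphisms vanishing at $g\be_1$, since there are at most $g$ choices for the image of $\be_1$ and $t$ choices for that of $\be_2$. By Lemma~\ref{lem:distinct}, the number of primes is at most $gt/\varphi(t)$. If there is at least one such prime, then Lemma~\ref{lem:index} gives $t/\varphi(t)\le 2p/(p-1)\le3$.
\end{proof}

\subsection{Algebraic factors}

The second part of the next statement is a special case of~\cite[Lemma~3]{CLP}. We include the short proof.

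\begin{lemma}
\label{lem:dependent}
The integer $g$ has no prime divisors other than $2$ and $p$. There is at most one prime $q\mid N$ with $\Delta(q)=0$, and there is none if $g$ is a power of $2$.
\end{lemma}

\begin{proof}
Let $k$ be an odd prime dividing $g$, and let $w=u^{g/k}\ge 6$. The integer $W=(w^k+1)/(w+1)$ divides $N$, so it is squarefree. Since $W\ge w^{k-2}(w-1)>k$, it has a prime divisor $q\ne k$. If $w\equiv-1\pmod q$, then $W\equiv k\pmod q$, which is impossible. Hence $-w$ has order $k$ modulo $q$. Thus $k\mid q-1$, and $k=p$.

Suppose now that $\Delta(q)=0$. Then $\bv_q=j\be_1$ and $q=u^j+1$, where $1\le j<g$ because $q<N$. As $q$ is prime, $j$ is a power of $2$. Hence $u$ has order $2j$ modulo $q$, and $u^g\equiv-1\pmod q$ shows that $g/j$ is an odd integer. So $j$ is the largest power of $2$ dividing $g$. This determines $q$, and $j<g$ shows that $g$ is not a power of $2$.
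\end{proof}

\begin{lemma}
\label{lem:twopower}
If $p>mn$, then $g$ and all the indices $t(q)$, $q\mid N$, are powers of $2$.
\end{lemma}

\begin{proof}
Since $g<p$, Lemma~\ref{lem:dependent} shows that $g$ is a power of $2$ and that $\Delta(q)\ne0$ for all $q\mid N$. By~\eqref{eq:Delta} we have $p\nmid\Delta(q)$, and it remains to apply Lemma~\ref{lem:index}.
\end{proof}

\subsection{Relative size of the exponents}

For odd $m$ and $p>m$, Luca~\cite[Lemma~3]{Lu} has shown that $n<25m^4\log p$. We need a bound of this type for all $m$ and $p$.

\begin{lemma}
\label{lem:size}
We have
$$
n\ll m^3(\log 2m)^2\log p\qquad\text{and}\qquad m\log p\ll n^3(\log 2n)^2.
$$
If $g\le2$ and $p>m$, then $n\ll m\log p$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:dependent} and~\eqref{eq:cofactor}, the product of the primes $q\mid N$ with $\Delta(q)\ne0$ is at least $N^{1/2}$. For each of them, Lemma~\ref{lem:index} and~\eqref{eq:Delta} give
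$$
t(q)=2^ip^j\le mn\qquad\text{and}\qquad \log q\ll(\ell t(q))^{1/2}
$$
with some integers $i,j\ge 0$. The exponent $j$ takes at most
$$
\kappa=1+\frac{\log mn}{\log p}
$$
values. We group the primes according to the value of $t(q)$, apply Lemma~\ref{lem:count}, and sum a geometric progression in $i$. This yields
$$
n+m\ell\ll\log N\ll g\ell^{1/2}\sum_{2^ip^j\le mn}(2^ip^j)^{1/2}\ll g\kappa(mn\ell)^{1/2}.
$$
Hence, for $z=n/(m\ell)$, we obtain
\begin{equation}
\label{eq:z}
\max\{z,z^{-1}\}\ll g^2\kappa^2.
\end{equation}

In proving the two upper bounds on $n$ we may assume that $z\ge2$. Since $mn=m^2z\ell$, we have
$$
\kappa\ll \frac{\log m}{\log p}+\log z.
$$
As $g\le m$, we see from~\eqref{eq:z} that $z\ll m^2(\log mz)^2$. Therefore $\log z\ll\log 2m$, and $z\ll m^2(\log 2m)^2$. If $g\le2$ and $p>m$, then~\eqref{eq:z} becomes $z\ll(\log z)^2$, and so $z\ll1$.

Finally, using $g\le n$ and $\kappa\ll\log 2mn$ in~\eqref{eq:z}, we derive $m\ell\ll n^3(\log 2mn)^2$. This implies $\log m\ll\log 2n$, and the remaining bound follows.
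\end{proof}

\subsection{Approximations by dyadic fractions}

We use the following special case of a theorem of Ridout~\cite{Ri}.

\begin{lemma}
\label{lem:Ridout}
Let $\alpha$ be a real irrational algebraic number and let $\varepsilon>0$. There are only finitely many pairs of integers $(j,k)$ with $j\ge0$ and
$$
|2^j\alpha-k|<2^{-\varepsilon j}.
$$
\end{lemma}

\section{Proofs of main results}

\subsection{Proof of Theorem~\ref{thm:bound}}

Suppose that $4\nmid g$ and $p>mn$. By Lemma~\ref{lem:twopower}, we have $g\in\{1,2\}$ and all the indices are powers of $2$. We choose a prime $q\mid N$ for which $T=t(q)$ is as large as possible, and write
$$
\bv_q=x\be_1+y\be_2.
$$

For every prime $r\mid N$ we have $t(r)\mid T$, so $\cL(r)$ contains both $g\be_1$ and $T\be_2$. If $g\mid x$ and $T\mid y$, then $\bv_q$ lies in every $\cL(r)$. As $N$ is squarefree, Lemma~\ref{lem:distinct} then gives $N/q\mid q-2$, contrary to~\eqref{eq:cofactor}. Hence
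\begin{equation}
\label{eq:notboth}
g\nmid x\qquad\text{or}\qquad T\nmid y.
\end{equation}

First let $g=1$. Then $\be_1\in\cL(q)$, so $\be_2$ generates $\Z^2/\cL(q)$ and $y\be_2\in\cL(q)$. Thus $T\mid y$, which contradicts~\eqref{eq:notboth}.

Now let $g=2$. For every prime $r\mid N$ we have $u^2\equiv-1\pmod r$, so $\be_1$ has order exactly $2$ in $\Z^2/\cL(r)$. Only two sublattices of index $2$ in $\Z^2$ do not contain $\be_1$, while $N$ has at least three prime divisors. By Lemma~\ref{lem:distinct} we conclude that $T\ge4$.

If $t(r)=T$, then the cyclic $2$-group $\Z^2/\cL(r)$ is not generated by $\be_1$, and hence it is generated by $\be_2$. Its only element of order $2$ is the class of $(T/2)\be_2$. Therefore
$$
\cL(r)=\{X\be_1+Y\be_2~:~Y\equiv XT/2\pmod T\}.
$$
By Lemma~\ref{lem:distinct} again, $q$ is the only prime with index $T$. We also see that $y\equiv xT/2\pmod T$. So $T/2$ divides $y$, and $x$ is odd by~\eqref{eq:notboth}.

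Put $v=q-1$ and let $r\ne q$ be a prime divisor of $N$. Then $t(r)\mid T/2$, and thus
$$
\bv_q-\be_1=(x-1)\be_1+y\be_2\in\cL(r).
$$
This means that $v\equiv\pm u\pmod r$, whence $v^2\equiv-1\pmod r$. Consequently
$$
v^2+1=c\,N/q
$$
for a positive integer $c$. By~\eqref{eq:cofactor}, we have $c\equiv1\pmod v$ and $c\le(v^2+1)/(v+1)<v+1$, so $c=1$. Hence $N=(v+1)(v^2+1)$ and
$$
u^2=N-1=v(v^2+v+1).
$$
The two factors on the right are coprime, so $v^2+v+1$ is a square. However, it lies strictly between $v^2$ and $(v+1)^2$. This contradiction proves that $p\le mn$.

The bound $p\ll m^2\log 2m$ is trivial if $p\le m$. If $p>m$, then $p\nmid g$, so $g\le 2$ by Lemma~\ref{lem:dependent}. Now Lemma~\ref{lem:size} gives
$$
p\le mn\ll m^2\log p,
$$
and again $p\ll m^2\log 2m$. In particular $\log p\ll\log 2m$, and one more application of Lemma~\ref{lem:size} shows that
$$
\log N\ll n+m\log p\ll m^3(\log 2m)^3.
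$$

\subsection{Proof of Theorem~\ref{thm:finite}}
\label{sec:finite}

By Lemma~\ref{lem:size}, the number $N$ is bounded in terms of $n$, and also in terms of $m$ and $p$. It is therefore enough to fix $m$ and to show that $p$ is bounded. In this section the implied constants may depend on $m$, and $p$ is assumed to be sufficiently large in terms of $m$.

The argument has four steps:
\begin{itemize}
\item We derive a congruence for the exponents $a_q,b_q$ with $b_q\ge1$.
\item We show that $N$ has no Fermat prime divisors, that is, $b_q\ge1$ for all $q\mid N$.
\item We deduce that every prime divisor of $N$ exceeds $p^{1+\eta}$, where $\eta>0$ depends only on $m$.
\item We conclude that $p$ is too close to a rational power of $2$.
\end{itemize}

\medskip
\noindent{\it Step 1: a congruence for the exponents.}
Lemma~\ref{lem:size} gives
\begin{equation}
\label{eq:nlogp}
n\ll\log p,
\end{equation}
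so $p>mn$. Thus Lemma~\ref{lem:twopower} applies, and $4\mid g$ by Theorem~\ref{thm:bound}.

Let $M$ and $A$ be the powers of $2$ defined by
$$
m\le M<2m\qquad\text{and}\qquad \ell/16<A\le\ell/8.
$$
We may assume that $A\ge M^2$. If $b_q\ge1$, then $\log_2(q-1)\ge\ell$, and so $t(q)\ge A$ by Lemma~\ref{lem:index}. Since $t(q)$ is a power of $2$ dividing $\Delta(q)$, we obtain
\begin{equation}
\label{eq:cong}
a_qm\equiv b_qn\pmod A\qquad\text{whenever } b_q\ge1.
\end{equation}

\medskip
\noindent{\it Step 2: there are no Fermat prime divisors.}
Let $h$ be the largest power of $2$ dividing $m/g$, and put $P=p^h$. As $gh$ is a power of $2$ not exceeding $m$, it divides $A$. Dividing~\eqref{eq:cong} by $g$, we see that $h\mid b_qn/g$. Since $m/g$ and $n/g$ are coprime, $h\mid b_q$. Hence all primes $q\mid N$ with $b_q\ge1$ are congruent to $1$ modulo $P$, and so is $N$.

Let $F$ be the product of the primes $q\mid N$ with $b_q=0$. These have the form $2^a+1$ with $a$ a power of $2$. By the above, $F\equiv1\pmod P$. Suppose that $F>1$ and write
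\begin{equation}
\label{eq:PR}
F-1=PR,
\end{equation}
where $R$ is a positive even integer. Since $F-1$ is not a power of $2$, the number $F$ has at least two prime divisors. Let $q=2^a+1$ be the largest of them. Then
\begin{equation}
\label{eq:PRsize}
PR<F\le\prod_{1\le 2^j\le a}\left(2^{2^j}+1\right)=2^{2a}-1.
\end{equation}
In particular $a>\ell/2\ge g$, and so $g\mid a$.

The group $\F_q^*$ is cyclic of order $2^a$. Its subgroup $\langle2\rangle$ has order $2a$, and thus contains all elements of order dividing $2a$. Among them are $-1$ and $u$, because $u^{2g}\equiv1\pmod q$. Now
$$
u=2^{n/g}P^{m/(gh)},
$$
the exponent $m/(gh)$ is odd, and $\F_q^*/\langle 2\rangle$ is a $2$-group. Hence $P\in\langle2\rangle$. By~\eqref{eq:PR} we have $PR\equiv-1\pmod q$, so $R\in\langle2\rangle$ as well. The least positive residues of the elements of $\langle2\rangle$ are
\begin{equation}
\label{eq:list}
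2^i\quad(0\le i\le a)\qquad\text{and}\qquad q-2^i\quad(0<i<a).
\end{equation}

Assume first that $P<2^a$. As $P$ is odd and $P>1$, we have $P=q-2^i$ with $0<i<a$. Then
$$
R\equiv 2^{-i}\equiv-2^{a-i}\pmod q.
$$
The number $q-2^{a-i}$ is odd and $R$ is even, so $R\ge2q-2^{a-i}$. If $i=a-1$, this gives $PR\ge(2^{a-1}+1)2^{a+1}>2^{2a}$. If $i\le a-2$, it gives
$$
PR>\frac34\,2^a\cdot\frac32\,2^a>2^{2a}.
$$
Both inequalities contradict~\eqref{eq:PRsize}.

Thus $P>2^a$, and $R<2^a$ by~\eqref{eq:PRsize}. As $R$ is even, \eqref{eq:list} shows that $R=2^i$ for some $i$. Now~\eqref{eq:PR} gives $P\equiv-2^{-i}$ modulo the whole product $F$. Since $m/h$ is a multiple of $g$, it is even, and therefore
$$
-1\equiv2^nP^{m/h}\equiv2^k\pmod F,\qquad\text{where } k=n-im/h.
$$
For a Fermat prime $2^c+1$, the congruence $2^k\equiv-1\pmod{2^c+1}$ means that $k$ is an odd multiple of $c$. This can hold for only one power of two $c$, whereas $F$ has at least two prime divisors. We conclude that $F=1$.

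\medskip
\noindent{\it Step 3: all prime divisors are large.}
We can now write
$$
N=\prod_{i=1}^s(v_i+1),\qquad v_i=2^{a_i}p^{b_i},\quad 1\le b_i\le m,
$$
where $s\ge3$ and $1\le a_1\le\ldots\le a_s\le n$. From $p^s<N$ and~\eqref{eq:nlogp} we see that $s\ll1$.

If $a_1<a_2$, then $2^{a_1}$ is the exact power of $2$ dividing $N-1$, so $n=a_1<a_2$, which is impossible. Hence $a_1=a_2$ and $b_1\ne b_2$. Subtracting the two corresponding congruences~\eqref{eq:cong}, we find that $A\mid(b_1-b_2)n$. As $0<|b_1-b_2|<M$, it follows that $A/M$ divides $n$. By~\eqref{eq:cong} it then divides every $a_im$, and so $A/M^2$ divides every $a_i$. In particular $a_i\ge A/M^2$, and therefore
\begin{equation}
\label{eq:vlarge}
v_i\ge p^{1+\eta},\quad i=1,\ldots,s,\qquad\text{where }\eta=\frac1{16M^2}.
\end{equation}

\medskip
\noindent{\it Step 4: the approximation.}
Put
$$
x=n-\sum_{i=1}^sa_i\qquad\text{and}\qquad y=\sum_{i=1}^sb_i-m,
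$$
so that $y\ll1$. We have
$$
\frac{2^x}{p^y}=\frac{N-1}{v_1\cdots v_s}
=\left(1+\frac1{N-1}\right)^{-1}\prod_{i=1}^s\left(1+\frac1{v_i}\right).
$$
Using $v_1<N-1$ for the lower bound, and~\eqref{eq:vlarge} together with $s\ll1$ for the upper bound, we derive
$$
1<\frac{2^x}{p^y}\le1+O\left(p^{-1-\eta}\right).
$$
No integer power of $2$ lies strictly between $1$ and $2$, so $y\ne0$. Raising to the power $1/y$ and multiplying by $p$, we obtain
\begin{equation}
\label{eq:approx}
0<\left|2^{x/y}-p\right|\ll p^{-\eta}.
\end{equation}

Write $x/y=j+\vartheta$ with $j\in\Z$ and $0\le\vartheta<1$. Since $y\ll1$, the rational number $\vartheta$ belongs to a finite set depending only on $m$. By~\eqref{eq:approx}, we have $p/4<2^j<2p$, and in particular $j\ge0$.

If $\vartheta=0$, then $2^{x/y}-p$ is a nonzero integer, which contradicts~\eqref{eq:approx} for large $p$. Otherwise $\alpha=2^\vartheta$ is a real irrational algebraic number, and for large $p$ we see from~\eqref{eq:approx} that
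$$
|2^j\alpha-p|<2^{-\eta j/2}.
$$
By Lemma~\ref{lem:Ridout}, each of the finitely many values of $\alpha$ allows only finitely many $p$. Hence $p$ is bounded in terms of $m$, and the theorem follows.

\end{document}
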